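\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\normaleq}{\trianglelefteq}
\newcommand{\fs}{\mathcal{F}}
\newcommand{\ess}{\mathcal{E}(\fs)}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
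\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\syl}{\mathrm{Syl}}
\newcommand{\claim}[1]{\par\smallskip\noindent\textbf{(#1)}\ }

\begin{document}

\title{An Elementary Classification of Fusion Systems on $p$-groups of Class Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fusion systems; essential subgroups; nilpotency class two}
\subjclass[2020]{20D20; 20D15}

\begin{abstract}
We give a short, direct proof of van Beek's classification of the saturated fusion systems with trivial $p$-core on finite $p$-groups of nilpotency class two. The direct factors are read off from a graph on the essential subgroups. No components, earlier classification theorems or computer calculations are used.
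\end{abstract}

\maketitle

\section{Introduction}

A saturated fusion system on an abelian $p$-group has no essential subgroups, and so it is controlled by automorphisms of that group. Class two is therefore the first place where one finds systems with no non-trivial normal $p$-subgroup. Examples come from $\PSL_3(p^a)$ and $\PSp_4(2^a)$, and Ruiz and Viruel \cite{RV} found exotic examples on the extraspecial group $7^{1+2}_+$. Van Beek \cite{vB} determined all of the possibilities, and his result has since been used in the enumeration of the reduced fusion systems on groups of order $2^{10}$ \cite{BGLvB}. The purpose of this article is to give an elementary proof of it.

\begin{main}[van Beek]
Let $\fs$ be a saturated fusion system with $O_p(\fs)=\{1\}$ on a finite $p$-group $S$ of nilpotency class two. Then $O^{p'}(\fs)$ is a direct product of saturated fusion systems, each of which has one of the following types:
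\begin{enumerate}
\item its underlying group is isomorphic to a Sylow $p$-subgroup of $\PSL_3(p^a)$ for some $a\geq 1$;
\item $p=2$ and it is isomorphic to the $2$-fusion system of $\PSp_4(2^a)$ for some $a\geq 1$; or
\item $p=2$ and it is isomorphic to the $2$-fusion system of a group $(\Alt(6)\times\dots\times\Alt(6)):A$ with $A\leq\Omega_1(Z(S))$.
\end{enumerate}
\end{main}

Our proof produces at most one factor of type (iii), and exhibits the corresponding group between $\Alt(6)^m$ and $\Sym(6)^m$.

The closest earlier work is \cite{vB}, which in turn follows the pattern of Gilman and Gorenstein's classification of the simple groups with class two Sylow $2$-subgroups \cite{GG}. There a minimal counterexample is shown to be simple, and is then treated separately according to whether it has component type or characteristic $p$. The first case is much the longer. It needs the generalized Fitting subsystem, balance, central extensions and automorphisms of the known examples, Bender's theorem on strongly embedded subgroups, the list of reduced systems on small $2$-groups, and some machine computation. The second case appeals to a classification of rank two amalgams. The final section of \cite{vB} deduces the Gilman--Gorenstein theorem from the Main Theorem, and we do not revisit that deduction.

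We use neither induction nor this case division. Join two essential subgroups $E$ and $F$ when $\Omega_1(Z(E))$ and $\Omega_1(Z(F))$ do not commute. One edge of this graph is studied in \cite[Proposition 7.2, Lemma 7.3]{vB}, where an offender argument shows that both ends carry a natural $\SL_2(q)$-module. We borrow that idea, and apply it to all edges at once with no assumption on the characteristic. The graph turns out to be a disjoint union of complete graphs. The main new step is Proposition \ref{Separation}, which shows that different complete graphs act independently of one another; it takes the place of the whole component analysis. The decomposition of $S$ then follows, and the factors are identified by hand. In particular, the commutator formula of $\PSp_4(q)$ is derived from the action of a torus.

Beyond elementary group theory, we assume only the foundational facts about fusion systems listed in Section \ref{Fusion}, Chevalley's theorem on zeros of forms, and the standard description of $\PSp_4(2^a)$ in Lemma \ref{Sp4}. Groups of class two are non-abelian, and maps act on the right. Our notation follows \cite{Gor} for groups and \cite{AKO} for fusion systems. We use coprime action \cite[Sections 5.2, 5.3]{Gor} without further reference.

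\section{Group Theory Preliminaries}\label{Groups}

Let $q$ be a power of $p$, $G=\SL_2(q)$ and $A\in\syl_p(G)$. The \emph{natural module} $V$ is $\GF(q)^2$, viewed over $\GF(p)$. We recall that $G$ is generated by $A$ and one conjugate of $A$, and that $C_V(a)=C_V(A)=[V,A]$ has order $q$ for all $1\ne a\in A$. Also $[V,O^p(G)]=V$ and $C_V(O^p(G))=0$. By a \emph{torus} we mean a complement $K$ to $A$ in $N_G(A)$. It is transitive on the non-zero vectors of $C_V(A)$, and $C_V(K)=0$ if $q>2$.

We need to recognize this module. Proposition \ref{Recognition} below is not new: it is the quadratic case of a theorem of Henke \cite[Theorem 5.6]{Henke}, which is also used in \cite{vB}. We prove it because this case is short, and a reader who is content to quote it may move on to Lemma \ref{Sp4}. The ingredients are classical. They are the counting with two conjugate offenders familiar from failure of factorization, the coordinatization of a spread, and the following generic norm argument (compare \cite{Jac, McC}).

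\begin{lemma}\label{Field}
Let $X\ne 0$ be a finite $\GF(p)$-space and let $\Sigma$ be a subspace of $\End(X)$ which contains $1$. Suppose that the non-zero elements of $\Sigma$ are invertible and that $\sigma\tau\sigma\in\Sigma$ for all $\sigma,\tau\in\Sigma$. Then $\Sigma$ is a field.
\end{lemma}
\begin{proof}
Take a basis $\sigma_1,\dots,\sigma_n$ of $\Sigma$, and set $k:=\GF(p)(x_1,\dots,x_n)$ and $\xi:=\sum x_i\sigma_i\in\Sigma\otimes k$. Polarizing the hypothesis gives $\xi\tau\xi\in\Sigma\otimes k$ for all $\tau\in\Sigma\otimes k$. Hence all powers of $\xi$ lie in $\Sigma\otimes k$.

Let $\mu(t)$ be the minimal polynomial of $\xi$ over $k$, of degree $e$. By Gauss's lemma, $\mu$ divides the homogeneous polynomial $\det(t-\xi)$ in $\GF(p)[t,x_1,\dots,x_n]$. So $\mu(0)$ is a form of degree $e$ in $x_1,\dots,x_n$ which divides $\det\xi$, and it therefore has no non-trivial zero over $\GF(p)$. By Chevalley's theorem \cite[I.2.2]{Serre}, a form with more variables than its degree has such a zero. Thus $e\geq n$ and $\Sigma\otimes k=k[\xi]$. It follows that $\Sigma$ is a finite commutative ring without zero divisors.
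\end{proof}

\begin{proposition}\label{Recognition}
Let $G=O^{p'}(G)$ be a finite group with a strongly $p$-embedded subgroup, $A\in\syl_p(G)$, and $U$ a faithful $\GF(p)G$-module with $[U,A,A]=0$. Suppose that $\{1\}\ne B\leq A$ and $|U:C_U(B)|\leq |B|$. Then $B=A$ and, for $q:=|A|$, we have that $|U:C_U(A)|=q$, $G\cong\SL_2(q)$ and $U/C_U(G)$ is a natural module.
\end{proposition}
\begin{proof}
Note that $O_p(G)=\{1\}$. Write $Z:=C_U(A)$, and $Z_1:=C_U(A_1)$ for $A_1\in\syl_p(G)$. If $Z_1=Z$ then $\langle A,A_1\rangle$ centralizes $Z$ and $U/Z$, and so is a $p$-group. Hence distinct Sylow $p$-subgroups have distinct fixed spaces.

Let $M\geq A$ be strongly $p$-embedded, let $H$ be minimal subject to $A\leq H\not\leq M$, and put $C:=C_U(H)$. Choose $g\in H\setminus M$. Since $A^g\cap M=\{1\}$, each $1\ne b\in A^g$ satisfies $H=\langle A,b\rangle$ and $Z\cap C_U(b)=C$. As $Z\ne Z^g$, there is $v\in Z\setminus C$. Consider the homomorphism $A^g\to Z^g/C$ given by $b\mapsto [v,b]+C$. If $b\ne 1$ lies in its kernel, then $H=\langle A,b\rangle$ induces a $p$-group on $\langle v\rangle+C$. That $p$-group is the image of $A$, which is trivial, and this contradicts $v\notin C$. So the map is injective and
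\[q\leq |Z:C|=|Z:Z\cap C_U(B^g)|\leq |U:C_U(B^g)|\leq |B|\leq q.\]
Equality holds throughout. In particular $U=Z+Z^g$, so that $C_U(b)=Z^g$ for $1\ne b\in A^g$. Thus

\claim{1} $B=A$, $|U:Z|=q$, $|U:C_U(H)|=q^2$, and $C_U(a)=Z$ for all $1\ne a\in A$.\smallskip

It follows that distinct Sylow $p$-subgroups intersect trivially. So $N_G(A)$ is strongly $p$-embedded, and $A$ acts semiregularly on $\syl_p(G)\setminus\{A\}$. Given $A_1\ne A$, we may apply \textbf{(1)} with $M=N_G(A)$ and $H\leq\langle A,A_1\rangle$ to see that $|U:Z\cap Z_1|=q^2$. Hence the annihilators $P,P_1,\dots$ of $Z,Z_1,\dots$ in the dual module $U^*$ have order $q$ and meet pairwise in $0$.

Since $[U^*,A]\leq P$, the subspace $P+P_1$ is $A$-invariant. It contains $P$ and the $q$ conjugates of $P_1$ under $A$, and by counting it is their union. As this applies to any two Sylow $p$-subgroups, the union $W$ of all the annihilators is a subspace. For $1\ne a\in A$ we have $[W,a]\leq P$, and $C_W(a)\leq P$ by semiregularity. So $|W|=q^2$. Since $W$ is the annihilator of $C_U(G)$, we conclude that

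\claim{2} $\overline U:=U/C_U(G)$ has order $q^2$, and is partitioned by the images of the fixed spaces of the $q+1$ Sylow $p$-subgroups of $G$.\smallskip

The kernel of $G$ on $\overline U$ is a normal $p$-subgroup, and so is trivial. Fix $A_1\ne A$ and $1\ne a\in A$, and identify $\overline{Z_1}$ with $X:=\overline Z$ through the isomorphism $v\mapsto[v,a]$. Then $\overline U=X\oplus X$ and
\[A=\left\{\begin{pmatrix}1&0\\ \sigma&1\end{pmatrix}:\sigma\in\Sigma\right\},\qquad A_1=\left\{\begin{pmatrix}1&\tau\\ 0&1\end{pmatrix}:\tau\in\Sigma_1\right\}\]
for subspaces $\Sigma,\Sigma_1\leq\End(X)$ of order $q$, with $1\in\Sigma$. The other $q-1$ parts of the partition are the sets $\{(y\sigma,y):y\in X\}$ with $0\ne\sigma\in\Sigma$. They are also the sets $\{(x,x\tau):x\in X\}$ with $0\ne\tau\in\Sigma_1$. So the non-zero elements of $\Sigma$ are invertible, and their inverses are the non-zero elements of $\Sigma_1$. For $0\ne\sigma\in\Sigma$, the element
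\[\begin{pmatrix}1&0\\ \sigma&1\end{pmatrix}\begin{pmatrix}1&-\sigma^{-1}\\ 0&1\end{pmatrix}\begin{pmatrix}1&0\\ \sigma&1\end{pmatrix}=\begin{pmatrix}0&-\sigma^{-1}\\ \sigma&0\end{pmatrix}\]
of $G$ swaps $\overline Z$ and $\overline{Z_1}$, and so swaps $A$ and $A_1$. This says that $\sigma\Sigma_1\sigma=\Sigma$. Taking $\sigma=1$ gives $\Sigma_1=\Sigma$, and then $\Sigma$ is a field by Lemma \ref{Field}. Therefore $G=\langle A,A_1\rangle=\SL_2(\Sigma)$ acts naturally on $\overline U$.
\end{proof}

We close the section with the facts about the symplectic groups that we shall compare against. Here $a$ and $b$ are the short and long simple roots, $X_\gamma=\{x_\gamma(t):t\in\GF(q)\}$ is a root subgroup, and $H_\gamma$ is the diagonal torus of $G_\gamma:=\langle X_\gamma,X_{-\gamma}\rangle\cong\SL_2(q)$. The groups $H_\gamma$ normalize all root subgroups.

\begin{lemma}\label{Sp4}
Let $q$ be a power of $2$ and $G=\PSp_4(q)$.
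\begin{enumerate}
\item $T:=X_aX_bX_{a+b}X_{2a+b}$ is a Sylow $2$-subgroup of $G$, the group $X_{a+b}X_{2a+b}$ is central in $T$, and $[x_a(t),x_b(u)]=x_{a+b}(tu)x_{2a+b}(t^2u)$.
\item $G_b$ normalizes $Q_b:=X_aX_{a+b}X_{2a+b}$, centralizes $X_{2a+b}$, and acts naturally on $Q_b/X_{2a+b}$. A Weyl element of $G_b$ swaps $X_a$ and $X_{a+b}$.
\item $G_a$ normalizes $Q_a:=X_bX_{a+b}X_{2a+b}$, centralizes $X_{a+b}$, and acts naturally on $Q_a/X_{a+b}$. A Weyl element of $G_a$ swaps $X_b$ and $X_{2a+b}$.
\item $\fs_T(G)$ is generated by the automorphisms induced by $TH_aH_b$ on $T$, by $G_a$ on $Q_a$, and by $G_b$ on $Q_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i)--(iii) are the Chevalley relations in characteristic $2$ \cite[Chapters 5--7]{Carter}. Part (iv) is Alperin's fusion theorem combined with the Borel--Tits theorem \cite[Section 3.1]{GLS3}.
\end{proof}

\section{Fusion Systems}\label{Fusion}

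Let $\fs$ be a saturated fusion system on $S$, and write $\ess$ for its set of essential subgroups. An essential subgroup $E$ is fully normalized and centric, and $\Out_\fs(E)$ has a strongly $p$-embedded subgroup. Then $O^{p'}(\Out_\fs(E))$ has one too, and $O_p(\Aut_\fs(E))=\Inn(E)$. We use the following results from \cite{AKO}.
\begin{enumerate}[label=(F\arabic*)]
\item If $Q$ is fully normalized then $\Aut_S(Q)\in\syl_p(\Aut_\fs(Q))$. If $Q\normaleq S$ then $Q$ is fully normalized, and each element of $\Aut_\fs(Q)$ which normalizes $\Aut_S(Q)$ extends to an element of $\Aut_\fs(S)$ (Proposition I.2.5).
\item $\fs$ is generated by $\Aut_\fs(S)$ and the groups $\Aut_\fs(E)$ with $E\in\ess$ (Theorem I.3.5).
\item If $Q\normaleq S$ then $C_\fs(Q)$ is saturated, and if $Q\normaleq\fs$ then $\fs/Q$ is saturated. A direct product of saturated systems is saturated (Theorem I.5.5, Lemma II.5.5, Theorem I.6.6).
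\item A subsystem on $S$ has \emph{index prime to $p$} if it contains $O^{p'}(\Aut_\fs(P))$ for every $P\leq S$. There is a unique minimal saturated subsystem $O^{p'}(\fs)$ of index prime to $p$ (Theorem I.7.7).
\end{enumerate}

From now on $S$ has class two and $Z:=Z(S)$. Each $E\in\ess$ contains $Z\geq S'$, and so is normal in $S$.

\begin{notation}
For $E\in\ess$ we write
\[L_E:=O^{p'}(\Aut_\fs(E)),\quad O_E:=O^p(L_E),\quad U_E:=\Omega_1(Z(E)),\quad V_E:=[E,O_E],\quad D_E:=C_E(O_E).\]
\end{notation}

The last three groups are normal in $S$. We have $L_E=O_E\Aut_S(E)$, and $L_E$ is generated by the $L_E$-conjugates of $\Aut_S(E)$. The next lemma is a small refinement of \cite[Lemma 5.2]{vB}.

\begin{lemma}\label{Basic}
Let $E\in\ess$.
\begin{enumerate}
\item $L_E$ centralizes $E/Z(E)$ and $E'$. In particular, $\Inn(E)\leq Z(L_E)$ and $E'\leq D_E$.
\item $L_E/\Inn(E)$ acts faithfully on $U_E$, and $C_S(U_E)=E$.
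\item $\{1\}\ne V_E=[U_E,O_E]\leq\langle [U_E,S]^{L_E}\rangle\leq U_E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $S'\leq Z\leq Z(E)$, the group $\Aut_S(E)$ centralizes $E/Z(E)$ and $E'$, and (i) follows. A $p'$-element of $L_E$ which centralizes $U_E$ centralizes $Z(E)$, and so is trivial by (i). Hence $C_{L_E}(U_E)$ is a normal $p$-subgroup of $\Aut_\fs(E)$, and equals $\Inn(E)$. As $E$ is centric, (ii) holds.

Let $s\in S$. For $u\in U_E$ we have $[u,s^p]=[u^p,s]=1$, so that $s^p\in E$ by (ii). Then $[v,s]^p=[v,s^p]=1$ for all $v\in Z(E)$. Thus $\Aut_S(E)$, and with it $L_E$, centralizes $Z(E)/U_E$. Now $O_E$ centralizes each factor of the chain $E\geq Z(E)\geq U_E\geq[U_E,O_E]$, and it is generated by $p'$-elements. Therefore $V_E=[U_E,O_E]\leq [U_E,L_E]=\langle[U_E,S]^{L_E}\rangle$. Finally, $V_E\ne\{1\}$ as $L_E$ is not a $p$-group.
\end{proof}

Let $\fs_*$ be the subsystem on $S$ generated by $\Inn(S)$ and all of the groups $O_E$. The following statements are well known; see for instance \cite[Lemma 2.5]{BGLvB}.

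\begin{lemma}\label{Generation}
\begin{enumerate}
\item Each morphism in $\fs$ is a morphism in $\fs_*$ followed by a restriction of an element of $\Aut_\fs(S)$.
\item $\fs_*$ has index prime to $p$ in $\fs$.
\item Suppose that $X\leq S$ is $\Aut_\fs(S)$-invariant and that, for every $E\in\ess$, $X$ is an $O_E$-invariant subgroup of $E$. Then $X\normaleq\fs$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Frattini argument, $\Aut_\fs(E)=O_EN_{\Aut_\fs(E)}(\Aut_S(E))$. So by (F1) and (F2), $\fs$ is generated by $\Aut_\fs(S)$ and the groups $O_E$. This gives (iii). It also gives (i), because $\Aut_\fs(S)$ permutes the groups $O_E$.

By (i), every isomorphism $P\to Q$ in $\fs$ carries $\Aut_{\fs_*}(P)$ to $\Aut_{\fs_*}(Q)$. So $\Aut_{\fs_*}(P)\normaleq\Aut_\fs(P)$, and in proving that $O^{p'}(\Aut_\fs(P))\leq\Aut_{\fs_*}(P)$ we may take $P$ to be fully normalized. Then $\Aut_{\fs_*}(P)$ contains the Sylow $p$-subgroup $\Aut_S(P)$, and (ii) follows.
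\end{proof}

By uniqueness, $O^{p'}(\fs)$ is invariant under $\Aut_\fs(S)$, and hence so is $O_p(O^{p'}(\fs))$. By Lemma \ref{Generation}(i), this subgroup is normal in $\fs$. Moreover, having index prime to $p$ is a transitive relation. In proving the Main Theorem we may therefore replace $\fs$ by $O^{p'}(\fs)$, and we assume the following for the rest of the paper.

\begin{hypothesis}\label{Hyp}
$\fs$ is a saturated fusion system on a $p$-group $S$ of class two, $O_p(\fs)=\{1\}$, and $\fs$ has no proper saturated subsystem of index prime to $p$.
\end{hypothesis}

Lemma \ref{Generation}(iii) now shows that $\ess\ne\emptyset$ and that
\begin{equation}\label{Core}
\bigcap_{E\in\ess}D_E=\{1\}.
\end{equation}

\section{The Graph of Essential Subgroups}

\begin{definition}
Say that $E,F\in\ess$ are \emph{adjacent}, and write $E\sim F$, if $[U_E,U_F]\ne\{1\}$. By Lemma \ref{Basic}(ii), this is equivalent to $U_E\not\leq F$, and also to $U_F\not\leq E$.
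\end{definition}

We first describe a single edge. Set $M_E:=C_{L_E}(D_E)$ and $A_E:=M_E\cap\Aut_S(E)$. All parts of the next lemma also hold with $E$ and $F$ exchanged.

\begin{lemma}\label{Edge}
Suppose that $E\sim F$, and put $q:=|S/E|$ and $R:=[U_E,U_F]$.
\begin{enumerate}
\item $|S/F|=q$, $S=FU_E=FV_E$, $E'=F'$ and $R=[U_E,S]=[V_E,V_F]$.
\item $E=V_ED_E$, $V_E=[E,M_E]$, $L_E=M_E\times\Inn(E)$, and $E/D_E$ is a natural module for $M_E\cong\SL_2(q)$. In particular, $O_E\leq M_E$ and $C_S(V_E)=C_S(E/D_E)=E$.
\item $A_E\in\syl_p(M_E)$ is the group induced on $E$ by $V_F$, and $C_E(A_E)=E\cap F=RD_E$.
\item $V_E\cap F=V_E\cap Z=R$ and $|V_E:R|=|R:R\cap D_E|=q$.
\item If $p$ is odd or $q=2$, then $V_E\cap D_E=\{1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose for the moment that $|U_E:U_E\cap F|\leq|U_F:U_F\cap E|$. Since $C_{U_E}(U_F)=U_E\cap F$ and $[U_E,S,S]=\{1\}$, Proposition \ref{Recognition} applies to $L_E/\Inn(E)$ on $U_E$, with $B$ the image of $U_F$. It shows that $S=EU_F$ and that both indices equal $q$. Hence it applies to $F$ as well, and $S=FU_E$. Consequently $R=[U_E,S]=[U_F,S]$ and $E=U_E(E\cap F)$. It follows that $E'=(E\cap F)'$, and likewise for $F'$.

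Let $A$ be the group induced on $E$ by $U_F$. Choose $g\in L_E$ so that $M:=\langle A,A^g\rangle$ covers $L_E/\Inn(E)\cong\SL_2(q)$. As $\Inn(E)$ is central in $L_E$, the group $M$ is normal of $p$-power index, and so $O_E\leq M$. Now $C_E(A)=E\cap F$ has index $q$ in $E$, so that
\[|E:D_E|\leq|E:C_E(M)|\leq q^2.\]
On the other hand, $V_E=[U_E,O_E]$ covers the natural module $U_E/C_{U_E}(L_E)$, in which $O_E$ has no non-trivial fixed points. So $|V_E:V_E\cap D_E|\geq q^2$. Therefore $D_E=C_E(M)\leq E\cap F$, $E=V_ED_E$, and $E/D_E$ is that natural module. Since $V_E\leq Z(E)$, no non-trivial inner automorphism of $E$ centralizes $D_E$. Hence $M=M_E$, and (ii) follows.

From $S=FE$ and $D_E\leq F$ we get $S=FV_E$, and by symmetry $S=EV_F$. So $V_F$ induces all of $A=A_E$, and $R=[U_E,V_F]\leq[S,V_F]=[V_E,V_F]\leq R$. The image of $R=[E,A]$ in $E/D_E$ has order $q$, so $E\cap F=RD_E$. This completes (i) and (iii).

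Next, $V_E=[E,M]=RR^g$. The group $R^g\cap F$ is centralized by $A$, $A^g$ and $\Inn(E)$, hence by $g$, and so it lies in $R$. Thus $V_E\cap F=R$, and (iv) follows as $R\leq Z\leq F$.

If $p$ is odd or $q=2$, then $M$ has a normal $p'$-subgroup $K$, of order $2$ or $3$ respectively, with no non-trivial fixed points on $E/D_E$. Then $V_E=[V_E,K]\times(V_E\cap D_E)$ is an $M$-invariant decomposition. Since $V_E=[V_E,M]$, we obtain (v).
\end{proof}

\begin{lemma}\label{Clique}
Suppose that $E\sim X\sim F$ and $E\ne F$. Then $E\sim F$ and $p$ is odd.
\end{lemma}
\begin{proof}
By Lemma \ref{Edge}, $|E|=|F|$ and $E'=X'=F'$. If $U_F\leq E$ then $[U_F,E]\leq E'=F'\leq D_F$, so that $E\leq C_S(F/D_F)=F$, a contradiction. Hence $E\sim F$.

Suppose that $p=2$, and choose $x\in U_X\setminus Z$. Since $S=XU_E=XU_F$, the element $x$ lies in neither $E$ nor $F$. As $S=V_EV_F(E\cap F)$, we can write $x=uvc$ with $u\in V_E\setminus F$, $v\in V_F\setminus E$ and $c\in E\cap F$. Then $1=x^2=[u,v]c^2$. Since $E/D_E$ is elementary abelian, $[u,v]\in D_E$. But $v$ induces a non-trivial element of $A_E$, and so its centralizer in $E/D_E$ is $(E\cap F)/D_E$. This contradicts $u\notin F$.
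\end{proof}

So every connected part of the graph is complete, and has at most two vertices when $p=2$. We call these parts \emph{cliques}. The next result is the heart of the proof.

\begin{proposition}\label{Separation}
Suppose that $F\sim F^*$, and that $E\in\ess$ is not in the clique of $F$. Then $V_E\leq D_F$.
\end{proposition}
\begin{proof}
We have $U_E\leq F\cap F^*$ and $U_FU_{F^*}\leq E$. Put $q:=|S/F|$, $R:=[U_F,U_{F^*}]$ and $N:=U_E\cap D_F$. Since $S=FU_{F^*}$, we see that $[U_E,S]=[U_E,F]\leq U_E\cap F'\leq N$. By Lemma \ref{Basic}(iii), it is enough to show that $L_E$ normalizes $N$.

Let $U:=U_EU_F$, an elementary abelian normal subgroup of $S$ contained in $E\cap F$. As it contains $V_E$ and $V_F$, it is normalized by $L_E$ and by $M_F$. The group $U_F\cap F^*$ centralizes $FU_{F^*}=S$, and so lies in $\Omega_1(Z)\leq U_E$. Hence $C_U(A_F)=U\cap F^*=U_E$. Also $R\leq E'$. With Lemma \ref{Edge}, this gives:

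\claim{1} $U/N$ is a natural module for $M_F$, $U_E=C_U(A_F)$, $|U_E:N|=q$, and $L_E$ centralizes $R$.\smallskip

Assume first that $q>2$, and let $K$ be a torus of $M_F$ normalizing $A_F$. By \textbf{(1)}, $K$ normalizes $U_E$ and $C_{U_E}(K)=N$. Moreover, $[U_E,K]\leq F^*\cap V_F=R$. Let $G\leq\Aut_\fs(U_E)$ be the group induced by $K$ and $L_E$, and let $J$ consist of the elements of $G$ which centralize both $R$ and $U_E/R$. Then $J$ is a normal $p$-subgroup of $G$, so $J\leq\Aut_S(U_E)$ by (F1). Thus $J$ is a normal $p$-subgroup of the image $L_E/\Inn(E)$ of $L_E$, and $J=\{1\}$. But $L_E$ centralizes $R$ and $K$ centralizes $U_E/R$, so the commutator of their images lies in $J$. Hence the two images commute, and $L_E$ normalizes $C_{U_E}(K)=N$.

Assume now that $q=2$, and that $N^h\ne N$ for some $h\in L_E$. Both $N$ and $N^h$ have index $2$ in $U_E$, so $\overline U:=U/(N\cap N^h)$ has order $8$. Let $M\cong\Sym(3)$ be the group induced by $M_F$ on $U$. Then $H:=\langle M,M^h\rangle\leq\Aut_\fs(U)$ acts on $\overline U$. The images of $M$ and $M^h$ in $\GL(\overline U)\cong\GL_3(2)$ are different copies of $\Sym(3)$, because their fixed spaces are $\overline N$ and $\overline{N^h}$. A subgroup of $\GL_3(2)$ which properly contains $\Sym(3)$ is $\Sym(4)$ or $\GL_3(2)$, so $H$ has non-abelian Sylow $2$-subgroups. However, $\Aut_S(U)$ is Sylow in $\Aut_\fs(U)$ by (F1), and it is abelian since $S'\leq Z$. This contradiction completes the proof.
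\end{proof}

\begin{corollary}\label{NoIsolated}
Every essential subgroup is adjacent to another.
\end{corollary}
\begin{proof}
Let $X$ be the product of the groups $V_E$, with $E$ running over the isolated vertices. Then $X$ is $\Aut_\fs(S)$-invariant, and lies in every $F\in\ess$. If $F$ is isolated then $[X,O_F]\leq V_F\leq X$. If not, then $O_F$ centralizes $X$ by Proposition \ref{Separation}. So $X\normaleq\fs$ by Lemma \ref{Generation}(iii), and $X=\{1\}$. Since each $V_E$ is non-trivial, there are no isolated vertices.
\end{proof}

\section{The Decomposition of $S$}

Let $\Gamma_1,\dots,\Gamma_n$ be the cliques. By Lemma \ref{Edge}(i), the number $q_i:=|S/E|$ and the groups $R_i:=[U_E,S]$ and $E'$ do not depend on the choice of $E\in\Gamma_i$. We order the cliques so that $q_i>2$ exactly when $i\leq r$.

\begin{notation}
For $1\leq i\leq n$, fix distinct $E_i,F_i\in\Gamma_i$. Write
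\[T_i:=\prod_{E\in\Gamma_i}V_E,\qquad T_i^*:=\bigcap_{E\in\Gamma_i}D_E,\qquad S_0:=\bigcap_{i\leq r}T_i^*,\]
where $S_0=S$ if $r=0$.
\end{notation}

Since $V_E\leq Z(E)$, we have $[T_i,T_i^*]=\{1\}$. Proposition \ref{Separation} gives $T_j\leq T_i^*$ for $j\ne i$. Then $T_i\cap T_i^*$ lies in every $D_E$, so by \eqref{Core},
\begin{equation}\label{Meet}
T_i\cap T_i^*=\{1\}.
\end{equation}

\begin{proposition}\label{Decomposition}
We have $T_i=V_{E_i}V_{F_i}$ for all $i$, and $S=T_i\times T_i^*$ for $i\leq r$. Moreover,
\[S=S_0\times T_1\times\dots\times T_r\qquad\text{and}\qquad S_0=T_{r+1}\cdots T_n(Z\cap S_0).\]
If $r=n$ then $S_0=\{1\}$.
\end{proposition}
\begin{proof}
Put $Y_i:=V_{E_i}V_{F_i}$. By Lemma \ref{Edge}, $C_S(Y_i)=E_i\cap F_i$ and $S=Y_iC_S(Y_i)$. The groups $Y_i$ commute with one another, so the modular law gives $S=Y_1\cdots Y_nC$, where $C:=\bigcap_iC_S(Y_i)$. For each $i$ and each $E\in\Gamma_i$ we have $C'\leq E_i'=E'\leq D_E$. Hence $C$ is abelian by \eqref{Core}, and so is central in $S$. Thus $S=Y_1\cdots Y_nZ$.

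Let $i\leq r$. For $E\in\Gamma_i$, take a torus $K_E$ of $M_E$ normalizing $A_E$. It normalizes $\Aut_S(E)$, and so acts on $Z$. We have $[Z,K_E]\leq Z\cap V_E=R_i$, and $C_Z(K_E)=Z\cap D_E$ since $q_i>2$. Let $K\leq\Aut_\fs(Z)$ be generated by the restrictions of these tori. By (F1), $\Aut_\fs(Z)$ is a $p'$-group, so that
\[Z=[Z,K]C_Z(K)\leq R_iT_i^*.\]
It follows that $S=Y_iT_i^*$. Now \eqref{Meet} shows that $T_i=Y_i$ and $S=T_i\times T_i^*$.

If $i>r$ then $p=2$ and $\Gamma_i=\{E_i,F_i\}$, so again $T_i=Y_i$. The displayed decompositions follow by the modular law, and the last assertion is \eqref{Core}.
\end{proof}

Let $T$ be one of the factors $S_0,T_1,\dots,T_r$, and let $T^*$ be the product of the others. Each $V_E$ lies in exactly one factor. If $V_E\leq T$, then $E=(E\cap T)\times T^*$, and $M_E$ normalizes $E\cap T$ and centralizes $T^*$.

\begin{definition}
A saturated fusion system $\mathcal G$ on $T$ \emph{fits} $\fs$ if
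\begin{enumerate}[label=(\alph*)]
\item $\phi\times\mathrm{id}_{T^*}$ is a morphism of $\fs$ for every morphism $\phi$ of $\mathcal G$; and
\item $\mathcal G$ contains the restriction of $O_E$ to $E\cap T$ whenever $V_E\leq T$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Assemble}
If $\fs_0,\fs_1,\dots,\fs_r$ are systems on $S_0,T_1,\dots,T_r$ which fit $\fs$, then $\fs=\fs_0\times\fs_1\times\dots\times\fs_r$.
\end{lemma}
\begin{proof}
The product is saturated by (F3), lies in $\fs$ by (a), and contains $\fs_*$ by (b). It has index prime to $p$ by Lemma \ref{Generation}(ii), so it equals $\fs$ by Hypothesis \ref{Hyp}.
\end{proof}

\section{Identifying the Factors}

It remains to find, on each factor, a system which fits $\fs$ and is listed in the Main Theorem. In the first two propositions we fix $i\leq r$ and abbreviate $E:=E_i$, $F:=F_i$, $T:=T_i$, $R:=R_i$ and $q:=q_i$. We also set $R_E:=V_E\cap D_E$ and $R_F:=V_F\cap D_F$. By Lemma \ref{Edge}(iii) and (iv), both are subgroups of index $q$ in $R$.

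\begin{proposition}\label{TypeL}
If $R_E=\{1\}$, then $T$ is isomorphic to a Sylow $p$-subgroup of $\PSL_3(q)$, and some system on $T$ fits $\fs$.
\end{proposition}
\begin{proof}
Here $V_E$ is a natural module. A complement $B$ to $R$ in $V_F$ acts faithfully on it as a Sylow $p$-subgroup of $\SL_2(q)$. So $T=V_E\rtimes B$ is the group of unitriangular $3\times3$ matrices over $\GF(q)$.

Let $P\leq T$, and let $\psi:P\times T^*\to S$ be a morphism in $\fs$ which is the identity on $T^*=T_i^*$. We claim that $P\psi\leq T$. Write $\psi=\phi\alpha$ with $\phi$ in $\fs_*$ and $\alpha\in\Aut_\fs(S)$, by Lemma \ref{Generation}(i). Each $T_j$ is strongly closed in $\fs_*$, because for $X\in\ess$ either $[X,O_X]\leq T_j$ or $O_X$ centralizes $T_j$. Also $\alpha$ permutes $T_1,\dots,T_n$. For $j\ne i$ we have $T_j\leq T^*$, so that $T_j\alpha=T_j\psi=T_j$. Therefore $T\alpha=T$, and the claim holds.

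Let $\mathcal G$ consist of the maps $\phi$ between subgroups of $T$ for which $\phi\times\mathrm{id}_{T^*}$ lies in $\fs$. The claim identifies $\mathcal G$ with $C_\fs(T^*)/Z(T^*)$, so $\mathcal G$ is saturated by (F3). It satisfies (a) and (b) by construction.
\end{proof}

\begin{proposition}\label{TypeSp}
If $R_E\ne\{1\}$, then $p=2$ and a system on $T$ isomorphic to the $2$-fusion system of $\PSp_4(q)$ fits $\fs$.
\end{proposition}
\begin{proof}
By Lemma \ref{Edge}(v) we have $p=2$, so $\Gamma_i=\{E,F\}$. Then $R_E\cap R_F=\{1\}$ by \eqref{Meet}. Also $E$ and $F$ have the same stabilizer in $\Aut_\fs(S)$. Let $H$ be a complement to $\Inn(S)$ in this stabilizer.

An element of $H$ which centralizes $E$ centralizes $S/E$, and so is trivial. By (F1), $H$ therefore restricts faithfully to a Hall $2'$-subgroup of $N_{\Aut_\fs(E)}(\Aut_S(E))$. This normalizer has $N_{M_E}(A_E)$ as a normal subgroup. Hence $K_E:=\{h\in H:h|_E\in M_E\}$ is normal in $H$, and restricts to a torus of $M_E$.

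Now $V_E=R_E\times[V_E,K_E]$, and the second factor maps isomorphically onto the natural module $V_E/R_E$. Its two coordinate axes for $K_E$ are $[R,K_E]$ and $X_E:=[R,K_E]^w$, where $w$ is any element of $N_{M_E}(K_E)\setminus K_E$. In particular, $X_E$ is $H$-invariant. Define $K_F$ and $X_F$ in the same way.

The group $R_F$ is non-trivial, is $K_E$-invariant, and meets $R_E=C_R(K_E)$ trivially. So $R_F=[R_F,K_E]\leq[R,K_E]$, and equality holds because $K_E$ is irreducible on $[R,K_E]$. Similarly $R_E=[R,K_F]$. Thus

\claim{1} $V_E=X_E\times R_F\times R_E$ and $V_F=X_F\times R_E\times R_F$, where all of the factors are $H$-invariant and have order $q$.\smallskip

Choose coordinates $(s,t)\in\GF(q)^2$ on $V_E/R_E$ with $R_F$ and $X_E$ as the first and second axes. Let $z_1(s)\in R_F$ and $x_1(t)\in X_E$ have coordinates $(s,0)$ and $(0,t)$. Let $x_2(u)$ be the element of $X_F$ which acts as $(s,t)\mapsto(s+tu,t)$. Then
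\[[x_1(t),x_2(u)]=z_1(tu)\,c(t,u)\]
for some biadditive map $c$ with values in $R_E$. For $\lambda\ne0$, consider the element of $K_E$ which acts as $(s,t)\mapsto(\lambda s,\lambda^{-1}t)$. It normalizes $X_F$, so it sends $x_2(u)$ to $x_2(\lambda^2u)$, and it centralizes $R_E$. Hence $c(\lambda^{-1}t,\lambda^2u)=c(t,u)$. Putting $z_2(u):=c(1,u)$, we obtain

\claim{2} $[x_1(t),x_2(u)]=z_1(tu)z_2(t^2u)$ for all $t,u\in\GF(q)$.\smallskip

As $R=[V_E,V_F]=[X_E,X_F]$, the additive map $z_2:\GF(q)\to R_E$ is onto, and so is bijective. By Lemma \ref{Sp4}(i), we may identify $T$ with a Sylow $2$-subgroup of $G:=\PSp_4(q)$ in such a way that
\[X_E=X_a,\qquad X_F=X_b,\qquad R_F=X_{a+b},\qquad R_E=X_{2a+b}.\]
Then $V_E=Q_b$ and $V_F=Q_a$.

We show that these four subgroups of $T$ determine the actions of $M_E$ on $V_E$ and of $K_E$ on $T$. Fix $1\ne y\in X_F$, and rescale the coordinates so that $y$ acts as $(s,t)\mapsto(s+t,t)$. Let $w\in M_E$ act as $(s,t)\mapsto(t,s)$. Since $w$ normalizes $K_E$, it preserves $R_F\times X_E$. So $w$ acts on $V_E$ as the involution which centralizes $R_E$ and swaps each $x\in X_E$ with the $R_F$-coordinate of $[x,y]$. On $V_E$, the group $M_E$ is generated by this involution and the automorphisms induced by $X_F$. Next, $K_E$ acts on $V_E$ as the stabilizer in $M_E$ of both $R_F$ and $X_E$. Its action on $X_F$ is given by its conjugation action on $A_E\cong X_F$.

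By Lemma \ref{Sp4}(ii), exactly the same description applies to $G_b$ and $H_b$. The argument is symmetric in $E$ and $F$, and so by Lemma \ref{Sp4}(iii) we have

\claim{3} $M_E$ and $G_b$ induce the same group on $V_E$, as do $M_F$ and $G_a$ on $V_F$. Also $K_E$ and $H_b$ induce the same group on $T$, as do $K_F$ and $H_a$.\smallskip

The groups $M_E$, $M_F$, $K_E$ and $K_F$ all centralize $T^*$, while $E\cap T=V_E$ and $F\cap T=V_F$. Hence $\fs_T(G)$ fits $\fs$, by \textbf{(3)} and Lemma \ref{Sp4}(iv).
\end{proof}

Finally, we treat all of the cliques with $q_i=2$ together.

\begin{proposition}\label{TypeAlt}
Suppose that $m:=n-r>0$. Then $p=2$, and there are a subgroup $A\leq\Omega_1(Z)$ and a group $G=\Alt(6)^m:A\leq\Sym(6)^m$ with $S_0\in\syl_2(G)$ such that $\fs_{S_0}(G)$ fits $\fs$.
\end{proposition}
\begin{proof}
Throughout, $i$ runs from $r+1$ to $n$. By Lemma \ref{Edge}, $V_{E_i}$ and $V_{F_i}$ are fours groups which meet in $R_i=\langle z_i\rangle$ of order $2$, and $T_i\cong\Dih(8)$.

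Put $Z_0:=Z\cap S_0$. For $E\in\Gamma_i$ we have $Z=R_i\times(Z\cap D_E)$, so there is a homomorphism $\lambda_E:Z_0\to\GF(2)$ with kernel $Z_0\cap D_E$. It maps $z_i$ to $1$, and maps $z_j$ to $0$ for $j\ne i$. By \eqref{Core}, the kernels of these maps intersect trivially, and so $Z_0$ is elementary abelian. Set $A:=\bigcap_i\ker\lambda_{E_i}$ and $\lambda_i:=\lambda_{F_i}$. Then $Z_0=R_{r+1}\times\dots\times R_n\times A$, and Proposition \ref{Decomposition} gives

\claim{1} $S_0=T_{r+1}\times\dots\times T_n\times A$, and the map $(\lambda_i)_i:A\to\GF(2)^m$ is injective.\smallskip

Comparing orders, we also see that
\[D_{E_i}\cap S_0=\prod_{j\ne i}T_j\times A\qquad\text{and}\qquad D_{F_i}\cap S_0=\prod_{j\ne i}T_j\times\{az_i^{\lambda_i(a)}:a\in A\}.\]

In $\Sym(6)$, let $z:=(1\,2)(3\,4)$ and $\tau:=(5\,6)$, and put
\[V:=\langle z,(1\,3)(2\,4)\rangle,\qquad W:=\langle z,(1\,2)(5\,6)\rangle,\qquad \theta:=(1\,2\,3),\qquad \eta:=(1\,3\,5)(2\,4\,6).\]
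Then $VW\in\syl_2(\Alt(6))$ and $P:=VW\times\langle\tau\rangle\in\syl_2(\Sym(6))$. The element $\theta$ acts non-trivially on $V$ and centralizes $\tau$, while $\eta$ acts non-trivially on $W$ and centralizes $\tau z$.

Embed $S_0$ in $P^m$ as follows. Identify $T_i$ with $VW$ in the $i$th coordinate, matching $V_{E_i}$ with $V$ and $V_{F_i}$ with $W$. Identify $a\in A$ with $(\tau^{\lambda_i(a)})_i$. By \textbf{(1)} this is an embedding, and $S_0=G\cap P^m$ is Sylow in $G:=\Alt(6)^m:A$. The $i$th coordinate of $az_i^{\lambda_i(a)}$ is $(\tau z)^{\lambda_i(a)}$. Hence, placed in the $i$th coordinate, $\theta$ centralizes $D_{E_i}\cap S_0$ and $\eta$ centralizes $D_{F_i}\cap S_0$. Therefore

\claim{2} these copies of $\theta$ and $\eta$ induce generators of $O_{E_i}$ on $E_i\cap S_0$ and of $O_{F_i}$ on $F_i\cap S_0$, respectively.\smallskip

By Lemma \ref{Sp4}(iv) for $\Sym(6)\cong\PSp_4(2)$, the system $\fs_P(\Sym(6))$ is generated by the maps induced by $VW$ on $P$, by $\theta$ on $V\langle\tau\rangle$, and by $\eta$ on $W\langle\tau\rangle$. So every morphism in $\fs_{S_0}(G)$ is a composite of restrictions of such maps, each applied in one coordinate. These maps are conjugations by elements of $G$, so all of the intermediate subgroups lie in $G\cap P^m=S_0$. Thus $\fs_{S_0}(G)$ is generated by $\Inn(S_0)$ and the automorphisms in \textbf{(2)}, and it fits $\fs$.
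\end{proof}

\begin{proof}[Proof of the Main Theorem]
As shown in Section \ref{Fusion}, we may assume Hypothesis \ref{Hyp}. By Propositions \ref{TypeL} and \ref{TypeSp}, each of $T_1,\dots,T_r$ supports a system of type (i) or (ii) which fits $\fs$. By Propositions \ref{Decomposition} and \ref{TypeAlt}, either $S_0$ is trivial or it supports a system of type (iii) which fits $\fs$. Lemma \ref{Assemble} shows that $\fs$ is the direct product of these systems.
\end{proof}

\begin{thebibliography}{BGLvB26}

\bibitem[AKO11]{AKO} M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion Systems in Algebra and Topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge University Press, 2011.

\bibitem[BGLvB26]{BGLvB} D. Burrell, P. Gautam, J. Lynd and M. van Beek, Fusion systems on groups of order $2^{10}$, arXiv:2612.12978, 2026.

\bibitem[Car72]{Carter} R. W. Carter, \emph{Simple Groups of Lie Type}, Wiley, 1972.

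\bibitem[GG75]{GG} R. Gilman and D. Gorenstein, Finite groups with Sylow $2$-subgroups of class two, I and II, \emph{Trans. Amer. Math. Soc.} 207 (1975), 1--101 and 103--126.

\bibitem[GLS98]{GLS3} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Math. Surveys Monogr. 40.3, American Mathematical Society, 1998.

\bibitem[Gor80]{Gor} D. Gorenstein, \emph{Finite Groups}, second edition, Chelsea, 1980.

\bibitem[Hen10]{Henke} E. Henke, Recognizing $\SL_2(q)$ in fusion systems, \emph{J. Group Theory} 13 (2010), 679--702.

\bibitem[Jac63]{Jac} N. Jacobson, Generic norm of an algebra, \emph{Osaka Math. J.} 15 (1963), 25--50.

\bibitem[McC69]{McC} K. McCrimmon, A note on finite division rings, \emph{Proc. Amer. Math. Soc.} 23 (1969), 598--600.

\bibitem[RV04]{RV} A. Ruiz and A. Viruel, The classification of $p$-local finite groups over the extraspecial group of order $p^3$ and exponent $p$, \emph{Math. Z.} 248 (2004), 45--65.

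\bibitem[Ser73]{Serre} J.-P. Serre, \emph{A Course in Arithmetic}, Grad. Texts in Math. 7, Springer, 1973.

\bibitem[vB24]{vB} M. van Beek, Fusion systems and simple groups with class two Sylow $p$-subgroups, arXiv:2409.18870, 2024.

\end{thebibliography}

\end{document}
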